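\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\HH{\mathcal{H}^{n-1}}
\def\e{\varepsilon}
\def\PP{\mathcal P}
\def\GG{\mathcal G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Reg}{Reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sharp growth for the Grad-Mercier equation]{Sharp growth and free boundary regularity for the Grad-Mercier equation and semilinear dead core problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Caffarelli, Farah and Restrepo that the reaction term of the Grad-Mercier equation is comparable to $(\max u-u)^{1/3}$, and we find its exact asymptotics in terms of the surface area of the dead core. We deduce that solutions are of class $C^{2,1/2}$ and that the free boundary is $C^\infty$ on an open subset carrying the whole perimeter of the dead core. The main tool is a local gradient bound for $\Delta v=f(v)$ whose constant depends only on the dimension. It shows that dead cores have locally finite perimeter for every $f\geq0$, and that free boundaries are rectifiable with locally finite $\HH$ measure for every non-decreasing $f\geq 0$.
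\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\R^n$, $n\geq2$, be open and bounded. We consider the Grad-Mercier problem
\begin{equation}\label{GM}
\begin{cases}
-\Delta u(x)=g(|u\geq u(x)|)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $|u\geq t|$ is the Lebesgue measure of $\{y\in\Omega:u(y)\geq t\}$. The equation comes from Grad's description of adiabatic plasma equilibria \cite{GHS}. Existence of solutions is due to Mossino and Temam \cite{MT}. We refer to \cite{CT} for fully nonlinear operators and to \cite{AsP} for a recent numerical treatment.

Caffarelli, Farah and Restrepo \cite{CFR} established uniqueness and $C^{1,1}$ regularity for non-decreasing Lipschitz $g$. They also observed that, when $g$ changes sign at $\alpha>0$, the solution is equal to its maximum on a set of measure $\alpha$, the \emph{dead core}. The function $v=\max u-u$ then solves the free boundary problem
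\begin{equation}\label{SL}
\begin{cases}
\Delta v=f(v)&\text{in }\{v>0\},\\
|\nabla v|=0&\text{on }\partial\{v>0\},
\end{cases}
\end{equation}
where $f(t)=g(|v\leq t|)$ is itself unknown. Assuming $g'\geq 1/C$ to the right of $\alpha$, they obtained
\[
\tfrac1C\,t^{1/3}\leq f(t)\leq C\,t^{1/5},
\]
and conjectured that the upper bound holds with the exponent $1/3$. They verified this in radial domains, and also under the hypothesis that $tf(t)/\int_0^tf$ has a limit in $[1,2)$ as $t\to0^+$. The latter is a hypothesis on the solution rather than on the data.

We prove the conjecture in every bounded open set, and we identify the leading term of $f$. Since little more than monotonicity is known about $f$ in advance, the proof goes through estimates for \eqref{SL} that are uniform in the nonlinearity. We then use the sharp growth to develop the regularity theory of \eqref{GM}.

\subsection{Statements of the main results}
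We first fix the setting.

\medskip\noindent\textbf{Assumptions:} The function $g:[0,|\Omega|]\to\R$ is continuous, and we use two conditions.
\begin{enumerate}
\item[$(G_1)$] There is $\alpha\in[0,|\Omega|)$ such that $g$ is negative on $[0,\alpha)$, and positive and non-decreasing on $(\alpha,|\Omega|]$.
\item[$(G_2)$] $(G_1)$ holds with $\alpha>0$, $g$ is Lipschitz, and $g(\alpha+s)\geq s/C$ for $0\leq s\leq|\Omega|-\alpha$.
\end{enumerate}
The hypotheses of \cite[Theorem 1.2]{CFR} imply $(G_2)$.

\medskip\noindent\textbf{Notations:} A solution of \eqref{GM} is a function $u\in C(\overline\Omega)$ that lies in $W^{2,p}_{loc}(\Omega)$ for all $p<\infty$, vanishes on $\partial\Omega$ and satisfies the equation a.e. We write
\[
v=\max u-u,\quad D=\{v=0\},\quad FB=\partial D,\quad \mu(t)=|0<v\leq t|,\quad f(t)=g(|v\leq t|).
\]
The reduced boundary is denoted by $\partial^*$, and ``rectifiable'' means countably $\HH$-rectifiable. We write $a\asymp b$ if $a/C\leq b\leq Ca$. In statements about \eqref{GM}, the constant $C$ depends on $g$, $\Omega$ and $u$. In the setting of \cite{CFR} it therefore depends only on $g$ and $\Omega$, by uniqueness.

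\medskip\noindent\textbf{Main results:} The first theorem gives the exact behavior of the distribution function at the dead core. It contains the conjecture.

\begin{theorem}\label{thm growth}
Let $u$ solve \eqref{GM}, where $g$ satisfies $(G_1)$ with $\alpha>0$. Then $FB$ is rectifiable, $D$ has finite perimeter, and
\[
\PP:=\HH(\partial^*D)+2\HH(FB\setminus\partial^*D)\in(0,\infty).
\]
Moreover, setting $\GG(m)=\int_0^m(m-s)g(\alpha+s)\,ds$, we have
\begin{equation}\label{law}
\lim_{t\to0^+}\frac{\GG(\mu(t))}{t}=\PP^2.
\end{equation}
In particular, under $(G_2)$,
\begin{equation}\label{third}
\tfrac1C(\max u-u(x))^{1/3}\leq g(|u\geq u(x)|)\leq C(\max u-u(x))^{1/3}\quad\text{in }\Omega,
\end{equation}
and if in addition $g$ has right derivative $\lambda$ at $\alpha$, then $t^{-1/3}f(t)\to(6\lambda^2\PP^2)^{1/3}$ as $t\to0^+$.
\end{theorem}

Regularity beyond $C^{1,1}$ is left open in \cite[Section 2]{CFR} because of the possible critical points of $u$. The next theorem makes no assumption on them.

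\begin{theorem}\label{thm reg}
Let $u$ solve \eqref{GM}, where $g$ is Lipschitz and satisfies $(G_1)$. Then $u\in C^{2,1/5}_{loc}(\Omega)$. If $g(0)>0$, or if $(G_2)$ holds, then $u\in C^{2,1/2}_{loc}(\Omega)$. Under $(G_2)$ the detachment from $D$ is cubic:
\[
|D^kv(x)|\leq C\dist(x,D)^{3-k}\quad(k=0,1,2),\qquad \sup_{B_r(x_0)}v\geq \frac{r^3}C,
\]
for $x$ near $D$, $x_0\in FB$ and small $r$.
\end{theorem}

Our third result describes the free boundary.

\begin{theorem}\label{thm smooth}
Let $u$ solve \eqref{GM} under $(G_2)$. There is a relatively open set $\Reg\subset FB$ with $\HH(\partial^*D\setminus\Reg)=0$, near each point of which $D$ is the subgraph of a $C^\infty$ function. Furthermore:
\begin{enumerate}
\item[(i)] If $g$ has a right derivative at $\alpha$, then $D$ has density zero at every point of $FB\setminus\Reg$.
\item[(ii)] If $g\in C^{1,1}([\alpha,|\Omega|])$ and $D$ has positive upper density at every point of $FB$, then $u$ is $C^{2,1}$, and not $C^3$, in a neighborhood of $D$.
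\end{enumerate}
\end{theorem}

Part (ii) extends the optimal regularity found in \cite{CFR} for radial domains. We do not decide whether $C^{2,1}$ regularity can fail near points of density zero, or whether such points form an $\HH$-null set. Nor do we claim that the H\"older exponents in Theorem \ref{thm reg} are optimal.

All three theorems rest on a result about \eqref{SL}. Here $f:(0,\infty)\to[0,\infty)$ is any continuous function that is integrable near $0$, and
\[
F(t)=\int_0^tf(s)\,ds,\qquad H(t)=\int_0^t\frac{ds}{\sqrt{2F(s)}}.
\]
A solution of \eqref{SL} in an open set $O$ is a non-negative $v\in C^1(O)$ satisfying $\Delta v=f(v)$ in $\{v>0\}$ in the sense of distributions. We write $FB(v)=O\cap\partial\{v>0\}$.

\begin{theorem}\label{thm semi}
Let $v$ solve \eqref{SL} in $O$, and let $B_{4R}(x_0)\subset O$.
\begin{enumerate}
\item[(i)] With no further assumption on $f$,
\[
|\nabla v(x)|\leq\sqrt{2F(v(x))}+\frac{C(n)\,v(x)}{\dist(x,\partial O)}\quad\text{in }O,\qquad \Per(\{v>0\};B_R(x_0))\leq C(n)R^{n-1}.
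\]
\item[(ii)] Suppose that, for some $\Lambda\geq1$,
\begin{equation}\label{A}\tag{$A$}
F(t)\leq\Lambda\, tf(t)\quad\text{for }0<t\leq\sup v;
\end{equation}
this holds with $\Lambda=1$ if $f$ is non-decreasing. Then $FB(v)$ is rectifiable and
\[
\HH(FB(v)\cap B_R(x_0))\leq C(n,\Lambda)R^{n-1}.
\]
If $FB(v)\neq\emptyset$, then $H$ is finite and, as Radon measures in $O$,
\begin{equation}\label{weak limit}
\frac{\chi_{\{0<v<t\}}}{H(t)}\,dx\ \overset{*}{\rightharpoonup}\ \theta\,\HH\llcorner FB(v)\qquad\text{as }t\to0^+,
\end{equation}
where $\theta=1$ on $\partial^*\{v>0\}$ and $\theta=2$ on the rest of $FB(v)$.
\end{enumerate}
\end{theorem}

\subsection{Remarks on Theorem \ref{thm semi}}
For nonlinearities of power type, Hausdorff measure estimates go back to Phillips \cite{Ph}, Friedman and Phillips \cite{FP}, and Alt and Phillips \cite{AP}; see also \cite{DS2}. The closest result without scale invariance is \cite[Theorem 1.5]{CFR}. It gives local finiteness of $\HH\llcorner FB(v)$ when $f$ is strictly increasing, $H<\infty$, $f(t)\leq t^\epsilon$, and $tf/F$ has a limit in $[1,2)$ at the origin. Theorem \ref{thm semi} shows that the first of these four hypotheses suffices by itself. So does the last, since one may replace $O$ by $\{v<t_0\}$. New examples include $t^{1/3}(4+\sin\log t)$, $t|\log t|^p$ with $p>2$, and monotone functions that satisfy no doubling condition. The solution $H^{-1}(|x_n|)$ shows that $\theta=2$ occurs.

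As in \cite{CFR}, we pass to a function $w=h(v)$ with linear growth. There, $h$ is a multiple of $H$, which inverts the profile $U''=f(U)$, and the assumptions on $f$ serve to control the error in the gradient bound for $w$. We invert instead the traveling wave
\[
U''-KU'=f(U),\qquad K=\kappa(n)/R.
\]
For this choice $|\nabla w|\leq1$ holds with no error, and the equation for $w$ gives $\Delta w\geq-K$ whatever $f$ is. The measure estimates follow from this inequality.

The gradient bound in (i) combines the form of Modica's inequality \cite{Mo} with that of the Cheng--Yau estimate \cite{CY}, which is the case $f=0$. It is proved by the $P$-function method \cite{Sp,Mo}. Andrews and Xiong \cite{AX} compare gradients with one-dimensional profiles with drift on compact manifolds. Sun \cite{Su} derives local bounds for a class of superlinear nonlinearities from the inequality \eqref{Pineq} that we also use. The sources of the other techniques are indicated where they appear.

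\subsection{Organization of the paper}
Section \ref{sec pre} contains two lemmas on distribution functions. The gradient bound is proved in Section \ref{sec grad}. In Section \ref{sec fb} we prove Theorems \ref{thm semi}, \ref{thm growth}, \ref{thm reg} and \ref{thm smooth}, in this order.

\section{Preliminary Results}\label{sec pre}

The first lemma is essentially \cite[Lemma 2.2]{CFR}. We include a proof because our hypotheses are different.

\begin{lemma}\label{lem core}
Let $u$ solve \eqref{GM} under $(G_1)$. Then $u>0$ in $\Omega$, $|D|=\alpha$, and $\mu$ is continuous. The function $f=g(\alpha+\mu)$ is continuous, non-decreasing, and positive for $t>0$, and $\Delta v=f(v)$ a.e. in $\Omega$. For every continuous $\phi$,
\begin{equation}\label{push}
\int_{\{0<v<t\}}\phi(\mu(v))\,dx=\int_0^{\mu(t)}\phi(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $m(t)=|v\leq t|$, so that $\Delta v=g(m(v))$. Since $D^2v=0$ a.e. on each level set,
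\begin{equation}\label{atom}
|v=t|>0\quad\Longrightarrow\quad m(t)=\alpha.
\end{equation}
Let $T=\max_{\overline\Omega}v$. As $m(T)=|\Omega|>\alpha$, we have $|v=T|=0$. Hence $\Delta v>0$ a.e. where $v$ is close to $T$, and the strong maximum principle gives $v<T$ in $\Omega$. This means that $u>0$, so $D$ is a non-empty compact subset of $\Omega$.

If $m(0)<\alpha$, then $\Delta v<0$ near $D$ by the right continuity of $m$, which is impossible at a minimum. Together with \eqref{atom}, this gives $m(0)=\alpha$. For $t>0$ the set $\{0<v<t\}$ is open and non-empty, so $m(t)>\alpha$ and $|v=t|=0$. Thus $\mu$ is continuous, and the remaining statements follow.
\end{proof}

The second lemma bounds the volume between two level sets, regardless of critical points. Its first step is an estimate of Caffarelli \cite{Ca}, also used in \cite[Section 4]{CFR}.

\begin{lemma}\label{lem slab}
Let $\Delta V=\phi(V)$ and $|\nabla V|\leq L$ in $B_3$, where $\phi$ is bounded and non-decreasing. Suppose that $\phi\geq\lambda$ on $(a,\infty)$ for some $\lambda\in(0,1]$. Then, for all $\delta>0$,
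\[
|B_1\cap\{a<V<a+\delta\}|\leq C(n,L)\,\lambda^{-3/2}\delta^{1/2}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} We estimate the region where the gradient is small. Let $J(0)=0$, and let $J'$ be the truncation at the levels $\pm\e$. A difference quotient $z$ of $V$ satisfies $J'(z)\Delta z\geq0$, because $\phi$ is monotone. For a smooth cutoff $\zeta\geq0$ equal to $1$ on $B_2$, integration by parts gives
\[
\int\zeta|\nabla (J'(z))|^2\leq\int J(z)\Delta\zeta\leq C\e.
\]
Passing to the limit in each coordinate direction, we get $\int_{B_2\cap\{|\nabla V|<\e\}}|D^2V|^2\leq C\e$. On the set $A_\e=B_2\cap\{V>a,\ |\nabla V|<\e\}$ we have $|D^2V|\geq\lambda/\sqrt n$. Therefore
\[
|A_\e|\leq C\e\lambda^{-2},\qquad\int_{A_\e}|D^2V|\leq C\e\lambda^{-1}.
\]

\textit{Step 2.} We decompose $S=B_1\cap\{a<V<a+\delta\}$ according to the size of $|\nabla V|$. Let $\beta$ be smooth, with $0\leq\beta\leq1$, $\beta=1$ on $[0,1/2]$ and $\beta=0$ on $[1,\infty)$. Set
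\[
X=\beta(|\nabla V|/\e)\nabla V,\qquad\rho=\min\{(V-a)_+,\delta\}.
\]
Then $|X|\leq\e$ and $|\dv X|\leq C|D^2V|\chi_{\{|\nabla V|<\e\}}$. If $0\le\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$, then
\[
\frac{\e^2}{16}\big|S\cap\{\e/4\leq|\nabla V|\leq\e/2\}\big|\leq\int\zeta X\cdot\nabla\rho=-\int\rho\dv(\zeta X)\leq \frac{C\delta\e}{\lambda}.
\]
Summing over $\e=2^{j+2}\e_0$, $j\geq0$, and adding $|A_{\e_0}|$, we obtain
\[
|S|\leq C\delta\lambda^{-1}\e_0^{-1}+C\e_0\lambda^{-2}.
\]
We conclude by taking $\e_0=\sqrt{\delta\lambda}$.
\end{proof}

\section{Gradient bounds and comparison with traveling waves}\label{sec grad}

In this section and in Section \ref{sub semi}, $f$ is a general nonlinearity as in Theorem \ref{thm semi}. We set $O_R=\{x:\overline{B_R(x)}\subset O\}$.

\begin{proposition}\label{prop grad}
There is $\kappa=\kappa(n)>0$ with the following property. Let $R>0$ and $K=\kappa/R$. There exists $\psi\in C([0,\infty))\cap C^1((0,\infty))$ such that
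\begin{equation}\label{psi}
\psi(t)^2=2F(t)+2K\int_0^t\psi,\qquad \max\{\sqrt{2F(t)},Kt\}\leq\psi(t)\leq\sqrt{2F(t)}+Kt,
\end{equation}
and such that every solution of \eqref{SL} in $O$ satisfies $|\nabla v|\leq\psi(v)$ in $O_R$.
\end{proposition}

\begin{proof}
We may assume that $\overline{B_R}\subset O$ and prove the bound at the origin. Let $M=1+1/n$. The constant $\delta=\delta(n)\in(0,1/6)$ is fixed in Step 3.

\medskip\noindent\textit{Step 1.} We derive a differential inequality for $P=|\nabla v|^2-2F(v)$.

In $\{v>0\}$ we have $v\in W^{2,p}_{loc}$ for all $p<\infty$, and
\begin{equation}\label{gradP}
\nabla P=2(D^2v\nabla v-\Delta v\nabla v).
\end{equation}
The distributional divergence of the right-hand side is $2|D^2v|^2-2(\Delta v)^2$, as one sees by mollifying $v$. Hence $P\in W^{2,p}_{loc}\cap C^1$ in $\{v>0\}$, although $f$ is only continuous.

Where $\nabla v\neq0$, let $\nu=\nabla v/|\nabla v|$ and define the continuous function
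\[
E=\frac{\nabla P\cdot\nabla v}{2|\nabla v|^2}.
\]
By \eqref{gradP}, $v_{\nu\nu}=f(v)+E$ a.e. Since $|D^2v|^2\geq v_{\nu\nu}^2+(\Delta v-v_{\nu\nu})^2/(n-1)$, we obtain
\begin{equation}\label{Pineq}
\Delta P\geq4f(v)E+\frac{2n}{n-1}E^2\qquad\text{a.e. in }\{\nabla v\neq0\}.
\end{equation}

\medskip\noindent\textit{Step 2.} We construct a family of barriers.

For $\e>0$ and $\tau\geq0$, let $Y=Y^\e(t,\tau)$ solve
\[
Y_t=\sqrt{2\tau F(t)+MY},\qquad Y(0,\tau)=\e.
\]
Then $Y\geq\e$, and $Y$ is increasing in $\e$, continuous in $(t,\tau,\e)$, and $C^2$ in $\{t>0,\tau>0\}$. Its $\tau$-derivatives vanish at $t=0$ and satisfy
\[
(Y_\tau)_t=\frac{2F+MY_\tau}{2Y_t},\qquad (Y_{\tau\tau})_t=\frac{MY_{\tau\tau}}{2Y_t}-\frac{(2F+MY_\tau)^2}{4Y_t^3}.
\]
Thus $Y_\tau\geq0\geq Y_{\tau\tau}$, and concavity gives $\tau Y_\tau\leq Y$. For $\tau>0$ put
\[
\Phi=Y/\tau,\qquad S=2F+M\Phi,\qquad b=\Phi_t=\sqrt{S/\tau},\qquad\xi=\Phi/S\in(0,1).
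\]
The inequalities for $Y$, and differentiation of $\Phi_t=\sqrt{S/\tau}$, give
\begin{equation}\label{Phi}
-\frac\Phi\tau\leq\Phi_\tau\leq0,\qquad\Phi_{\tau\tau}\leq\frac{2\Phi}{\tau^2},\qquad|\Phi_{t\tau}|\leq\frac b\tau,\qquad\Phi_{tt}=\frac bS\Big(f+\frac{Mb}2\Big).
\end{equation}

\medskip\noindent\textit{Step 3.} Let $\tau(x)=\delta^2(R^2-|x|^2)^2/R^2$. We show that $\tau P\leq Y^\e(v,\tau)$ in $\overline{B_R}$ for every $\e>0$.

This is true for large $\e$. If it fails for some $\e$, then by continuity there is an $\e>0$ for which the maximum of $\tau P-Y^\e(v,\tau)$ is exactly zero. At a maximum point $\bar x$ we have $\tau P\geq\e$. Hence $\bar x\in B_R$, $\nabla v(\bar x)\neq0$ and $v(\bar x)>0$. The function $P-\Phi(v,\tau)$ has a local maximum, equal to zero, at $\bar x$.

We compute at $\bar x$, using $|\nabla\tau|\leq4\delta\sqrt\tau$ and $\Delta\tau\geq-4n\delta^2$. From $P=\Phi$ we get
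\[
|\nabla v|^2=2F+\Phi=(1-(M-1)\xi)S\in[S/M,S].
\]
From $\nabla P=b\nabla v+\Phi_\tau\nabla\tau$ we get
\[
\Big|E-\frac b2\Big|\leq\frac{2\delta\Phi}{\sqrt\tau\,|\nabla v|}\leq2\sqrt M\,\delta\xi b\leq3\delta\xi b.
\]
Consequently,
\begin{equation}\label{lowerP}
4fE+\frac{2n}{n-1}E^2\geq(2-12\delta\xi)fb+\frac{n(1-6\delta)^2}{2(n-1)}\,b^2.
\end{equation}
On the other hand, \eqref{Phi} and $\Phi/\tau\leq b^2$ yield
\begin{align}
\Delta[\Phi(v,\tau)]&=bf+\Phi_{tt}|\nabla v|^2+2\Phi_{t\tau}\nabla v\cdot\nabla\tau+\Phi_{\tau\tau}|\nabla\tau|^2+\Phi_\tau\Delta\tau\notag\\
&\leq(2-(M-1)\xi)fb+\Big(\frac M2+8\delta+(32+4n)\delta^2\Big)b^2.\label{upperP}
\end{align}
Since $1<M<n/(n-1)$, we can fix $\delta(n)$ so that $12\delta\leq M-1$ and the coefficient of $b^2$ in \eqref{lowerP} is strictly larger than that in \eqref{upperP}. Recall that $f\geq0$ and $b>0$. The left-hand sides of \eqref{lowerP} and \eqref{upperP} are continuous near $\bar x$. By \eqref{Pineq}, it follows that $\Delta(P-\Phi(v,\tau))$ is bounded below by a positive constant near $\bar x$. This is impossible at a local maximum.

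\medskip\noindent\textit{Step 4.} We let $\e\to0$.

Take $\tau=\tau(0)=\delta^2R^2$, $\kappa=M/(2\delta)$ and $\psi_\e=\sqrt{S(\cdot,\tau)}$. Step 3 gives $|\nabla v(0)|\leq\psi_\e(v(0))$. With $a=M\e/\tau$ we have
\[
\psi_\e^2=a+2F+2K\int_0^t\psi_\e,\qquad K\leq\psi_\e'=\frac f{\psi_\e}+K\leq\big(\sqrt{a+2F}\big)'+K.
\]
The functions $\psi_\e$ decrease, as $\e\downarrow0$, to a function $\psi$ satisfying \eqref{psi}. Its regularity follows from \eqref{psi}.
\end{proof}

\section{Free boundary}\label{sec fb}

\subsection{From semilinear equations to a measure on the free boundary}\label{sub semi}
Let $v$ solve \eqref{SL} in $O$. Fix $R$ such that $FB(v)\cap O_R\neq\emptyset$, and take $K$ and $\psi$ from Proposition \ref{prop grad}. Then $\psi\psi'=f+K\psi$, so $\psi$ is increasing. Define
\[
h(t)=\int_0^t\frac{ds}{\psi(s)},\qquad w=h(v).
\]
Integrating $|\nabla v|\leq\psi(v)$ along a segment in $O_R$, from a point of $\{v>0\}$ to the first zero of $v$, shows that $h$ is finite. Moreover, $w$ is $1$-Lipschitz on every ball contained in $O_R$. Since $t\leq h(t)\psi(t)$, \eqref{psi} gives $1-Kh\leq\sqrt{2F}/\psi\leq1$. Hence $H$ is finite, and
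\begin{equation}\label{hH}
\psi(t)/\sqrt{2F(t)}\to1,\qquad h(t)/H(t)\to1\qquad\text{as }t\to0^+.
\end{equation}
In $O_R\cap\{v>0\}$ we compute
\begin{equation}\label{eqw}
\Delta w=\frac{f(v)}{\psi(v)}-\psi'(v)|\nabla w|^2=q-K,\qquad q:=\psi'(v)(1-|\nabla w|^2)\geq0.
\end{equation}
We set $q=0$ on $\{v=0\}$.

\begin{lemma}\label{lem sigma}
We have $q\in L^1_{loc}(O_R)$. As $s\to0^+$, the measures $\sigma_s=s^{-1}|\nabla w|^2\chi_{\{0<w<s\}}\,dx$ converge in $O_R$ to a Radon measure $\sigma\geq0$ concentrated on $FB(v)$, and
\begin{equation}\label{measure}
\Delta w=\sigma+q-K\chi_{\{v>0\}}\quad\text{in }O_R.
\end{equation}
If $r\leq2R$ and $B_{2r}(x)\subset O_R$, then for all $s>0$
\begin{equation}\label{ballbounds}
\sigma_s(B_r(x))+\sigma(B_r(x))+\int_{B_r(x)}q+\Per(\{v>0\};B_r(x))\leq C(n)r^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq\zeta\in C_c^\infty(O_R)$. Let $\phi$ be a non-decreasing Lipschitz function of $v$, with values in $[0,1]$, that vanishes for small $v$. Testing \eqref{eqw} with $\zeta\phi$ gives
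\begin{equation}\label{test}
\int\zeta\,\nabla\phi\cdot\nabla w+\int\zeta\phi\,q=\int\phi\,(K\zeta-\nabla\zeta\cdot\nabla w)\leq I(\zeta):=\int(K\zeta+|\nabla\zeta|).
\end{equation}
Both terms on the left are non-negative. Letting $\phi\uparrow\chi_{\{v>0\}}$, we find $\int\zeta q\leq I(\zeta)$.

By approximation, \eqref{test} also holds for $\phi=\min\{w/s,1\}$, and then its first term is $\int\zeta\,d\sigma_s$. This gives $\int\zeta\,d\sigma_s\leq I(\zeta)$ and, as $s\to0$, the convergence of $\sigma_s$ and \eqref{measure}. On a compact set disjoint from $FB(v)$, $\sigma_s$ vanishes for small $s$. Thus $\sigma$ is concentrated on $FB(v)$.

For the perimeter, take $\phi=\min\{(\log(\psi(v)/\e))_+,1\}$. Where $0<\phi<1$ we have $\nabla\phi=\psi'(v)\nabla w$, and so
\[
|\nabla\phi|\leq\psi'(v)=\nabla\phi\cdot\nabla w+q.
\]
Hence $\int\zeta|\nabla\phi|\leq2I(\zeta)$, while $\phi\to\chi_{\{v>0\}}$ as $\e\to0$. Lower semicontinuity and a standard cutoff $\zeta$ give \eqref{ballbounds}.
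\end{proof}

Assume now \eqref{A}. Then \eqref{psi} gives $\psi^2\leq2\Lambda t(f+K\psi)=2\Lambda t\psi\psi'$. Combining this with $t\leq h\psi$, we obtain
\begin{equation}\label{defect}
\psi(v)\leq2\Lambda v\,\psi'(v),\qquad 1-|\nabla w|^2\leq2\Lambda\,wq\qquad\text{in }O_R\cap\{v>0\}.
\end{equation}

\begin{lemma}\label{lem strip}
Assume \eqref{A}. Then $s^{-1}\chi_{\{0<w<s\}}\,dx\overset{*}{\rightharpoonup}\sigma$ in $O_R$. If $r\leq2R$ and $B_{2r}(x)\subset O_R$, then
\begin{equation}\label{strip}
|\{0<w<s\}\cap B_r(x)|\leq C(n,\Lambda)\,s\,r^{n-1}\quad\text{for all }s>0.
\end{equation}
If also $x\in FB(v)$ and $r\leq1/(8\Lambda K)$, then, with $c=(4n\Lambda)^{-1/2}$,
\begin{equation}\label{nondeg}
\sup_{B_r(x)}w\geq cr.
\end{equation}
In particular, $\{0<w<2r\}\cap B_{2r}(x)$ contains a ball of radius $cr$.
\end{lemma}

\begin{proof}
By \eqref{defect}, the difference between $s^{-1}\chi_{\{0<w<s\}}$ and the density of $\sigma_s$ lies between $0$ and $2\Lambda q\chi_{\{0<w<s\}}$. The first two claims thus follow from Lemma \ref{lem sigma}.

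For \eqref{nondeg}, note that $w<2r$ in $B_{2r}(x)$. In the part of this ball where $w>0$, \eqref{eqw} and \eqref{defect} give
\[
\Delta w^2=2(|\nabla w|^2+wq-Kw)\geq\frac1\Lambda-4Kr\geq\frac1{2\Lambda}=2nc^2.
\]
Let $y\in B_r(x)$ with $w(y)>0$. The function $w^2-c^2|\cdot-y|^2$ is subharmonic in $\{w>0\}\cap B_r(y)$, positive at $y$, and non-positive on $\{w=0\}$. It is therefore positive somewhere on $\partial B_r(y)$. Letting $y\to x$ proves \eqref{nondeg}. The last claim follows because $w$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm semi}]
The gradient bound follows from Proposition \ref{prop grad}. For the other statements we may assume that $FB(v)$ meets $O_R$, which contains $B_{3R}(x_0)$. The perimeter bound is then part of \eqref{ballbounds}. We turn to (ii).

\medskip\noindent\textit{Step 1.} We bound the Hausdorff measure.

For small $r$, choose a maximal $4r$-separated set of $N$ points in $FB(v)\cap B_R(x_0)$. By Lemma \ref{lem strip}, the set $\{0<w<2r\}\cap B_{3R/2}(x_0)$ contains $N$ disjoint balls of radius $cr$ and has measure at most $CrR^{n-1}$. Thus $Nr^{n-1}\leq CR^{n-1}$, and we let $r\to0$.

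\medskip\noindent\textit{Step 2.} We classify the blow-ups of $w$ at $\HH$-a.e. $x\in FB(v)\cap O_R$.

The measure $q\,dx$ does not charge $FB(v)$. By the density theorem \cite[Theorem 2.56]{AFP}, $r^{1-n}\int_{B_r(x)}q\to0$ for $\HH$-a.e. such $x$. By Federer's theorem \cite[Theorem 3.61]{AFP}, $\HH$-a.e. point lies in $\partial^*\{v>0\}$ or is a point of density $0$ or $1$ of $\{v>0\}$. Lemma \ref{lem strip} excludes density $0$ on $FB(v)$. Fix $x$ with these properties, and set
\[
w_r(y)=r^{-1}w(x+ry),\qquad q_r(y)=r\,q(x+ry).
\]
Then $q_r\to0$ in $L^1_{loc}(\R^n)$. Let $w_0$ be a locally uniform limit of $w_r$ along a sequence $r\to0$.

In $\{w_0>0\}$ we have $\Delta w_r=q_r-Kr\to0$ in $L^1_{loc}$. Hence $w_0$ is harmonic there, and testing with $\zeta(w_r-w_0)$ shows that $\nabla w_r\to\nabla w_0$ in $L^2_{loc}(\{w_0>0\})$. By \eqref{defect}, $|\nabla w_0|=1$ in $\{w_0>0\}$. Therefore $2|D^2w_0|^2=\Delta|\nabla w_0|^2=0$ in this set.

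On each component of $\{w_0>0\}$, then, $w_0$ agrees with an affine function $\ell$ of slope one that vanishes on the boundary of the component. The component must be the half-space $\{\ell>0\}$. There are at most two disjoint half-spaces, and $0\in\partial\{w_0>0\}$ by \eqref{nondeg}. It follows that
\[
w_0(y)=(y\cdot e)_++(-y\cdot e-a)_+\qquad\text{for some }|e|=1,\ a\in[0,\infty].
\]
Estimate \eqref{strip} is scale invariant, and it implies $\chi_{\{w_r>0\}}\to\chi_{\{w_0>0\}}$ in $L^1_{loc}$. If $x\in\partial^*\{v>0\}$, the limit set is a half-space, so $w_0=(y\cdot e)_+$. If $x$ has density one, then $a=0$ and $w_0=|y\cdot e|$.

\medskip\noindent\textit{Step 3.} We identify $\sigma$.

By \eqref{measure}, the rescaled measures $r^{1-n}\sigma(x+r\,\cdot)$ converge along the sequence to $\Delta w_0=\theta(x)\HH\llcorner e^\perp$. So the $(n-1)$-dimensional density of $\sigma$ exists and equals $\theta(x)\in\{1,2\}$ at $\HH$-a.e. point of $FB(v)\cap O_R$. By \eqref{ballbounds}, $\sigma$ vanishes on $\HH$-null sets, so this also holds $\sigma$-a.e.

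Preiss's theorem \cite{Pr} states that a Radon measure whose $(n-1)$-dimensional density $\theta$ exists and lies in $(0,\infty)$ almost everywhere has the form $\theta\HH\llcorner\Sigma$, with $\Sigma$ rectifiable. We may take $\Sigma\subset FB(v)$. Since $\theta\geq1$, \cite[Theorem 2.56]{AFP} gives $\sigma\geq\HH\llcorner FB(v)$ in $O_R$. Thus $\Sigma$ covers $\HH$-almost all of $FB(v)\cap O_R$, and
\begin{equation}\label{sigma}
\sigma=\theta\,\HH\llcorner FB(v)\quad\text{in }O_R.
\end{equation}
Now \eqref{weak limit} follows in $O_R$ from Lemma \ref{lem strip} and \eqref{hH}. Since $R$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\subsection{Sharp growth of the reaction term}
We return to \eqref{GM}. By Lemma \ref{lem core}, $v$ solves \eqref{SL} in $O=\Omega$, and \eqref{A} holds with $\Lambda=1$. We fix $R$ with $D\subset O_R$, and keep the notation $K,\psi,h,w,q,\sigma$.

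\begin{proof}[Proof of Theorem \ref{thm growth}]
Since $D$ is compact, Theorem \ref{thm semi} and \eqref{sigma} show that $FB$ is rectifiable, that $D$ has finite perimeter, and that $\PP=\sigma(FB)<\infty$. The isoperimetric inequality and $|D|=\alpha>0$ give $\PP>0$.

Let $S_t=\{0<v<t\}$, and let $\phi$ be either the identity or $\psi$. For small $t$, the function $(\phi(t)-\phi(v))_+$ has compact support in $O_R$. It is Lipschitz, because $\phi'\psi$ is bounded on $(0,t)$. We use it as a test function in \eqref{measure}. Since $\int_{S_t}(q+K)\to0$ as $t\to0$, we get
\[
\int_{S_t}\phi'(v)\psi(v)|\nabla w|^2=\phi(t)\PP+\int_{S_t}(\phi(t)-\phi(v))(q-K)=\phi(t)(\PP+o(1)).
\]
For both choices of $\phi$ we have $\phi'\psi\leq2\phi\psi'$, by \eqref{defect}. Hence $0\leq\phi'(v)\psi(v)(1-|\nabla w|^2)\leq2\phi(t)q$ in $S_t$, and so
\[
\int_{S_t}\phi'(v)\psi(v)=\phi(t)(\PP+o(1)).
\]
Recall that $\psi'\psi=f+K\psi$, and note that $\int_{S_t}\psi(v)\leq\psi(t)\mu(t)=o(\psi(t))$. The two choices of $\phi$ therefore give
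\begin{equation}\label{two}
\int_{S_t}\psi(v)=t\,(\PP+o(1)),\qquad\int_{S_t}f(v)=\psi(t)(\PP+o(1)).
\end{equation}

We now use the nonlocal structure of the equation. By \eqref{push}, the second integral in \eqref{two} equals $\GG'(\mu(t))$. Applying \eqref{push} once more,
\[
\GG(\mu(t))=\int_{S_t}\GG'(\mu(v))=(\PP+o(1))\int_{S_t}\psi(v)=t\,(\PP^2+o(1)).
\]
This is \eqref{law}.

Under $(G_2)$ we have $g(\alpha+s)\asymp s$, so $\GG(m)\asymp m^3$ and $f\asymp\mu$. This proves \eqref{third} for small $v$. For the remaining values it holds because $f$ is positive and continuous. Finally, if $g(\alpha+s)=(\lambda+o(1))s$, then $\GG(m)=(\lambda/6+o(1))m^3$, which gives the stated limit.
\end{proof}

\subsection{Regularity of solutions}
Under $(G_2)$, \eqref{third} and \eqref{psi} give $\psi(t)\asymp t^{2/3}$ and $h(t)\asymp t^{1/3}$ for small $t$. Hence, near $D$,
\begin{equation}\label{scales}
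v\asymp w^3,\qquad\Delta v\asymp w,\qquad\nabla v=\psi(v)\nabla w,\qquad\psi(v)\asymp w^2,\qquad|\nabla w|\leq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm reg}]
\textit{Step 1.} We treat Lipschitz $g$ satisfying $(G_1)$.

Fix $t_1<\max u$. We cover the compact set $\{v\leq t_1\}$ by finitely many small balls and apply Lemma \ref{lem slab} in each. For $\lambda\in(0,1]$ this gives
\begin{equation}\label{holder}
f(b)-f(a)\leq C\lambda^{-3/2}(b-a)^{1/2}\qquad\text{if }0\leq a\leq b\leq t_1\text{ and }f(a)\geq\lambda.
\end{equation}
By Schauder estimates, $u$ is locally $C^{2,1/2}$ in $\Omega\setminus D$, and in all of $\Omega$ if $g(0)>0$.

Now let $0\le a<b\le t_1$ be arbitrary with $b-a\leq1$, and set $\lambda=(b-a)^{1/5}$. On the part of $[a,b]$ where $f\leq\lambda$, the function $f$ increases by at most $\lambda$. On the rest, by \eqref{holder}, it increases by at most $C\lambda^{-3/2}(b-a)^{1/2}=C\lambda$. Thus $f\in C^{1/5}([0,t_1])$ and $u\in C^{2,1/5}_{loc}(\Omega)$.

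\medskip\noindent\textit{Step 2.} Under $(G_2)$, we show that for small $0\leq s<s'$,
\begin{equation}\label{shell}
|s<w<s'|\leq C\sqrt{s'(s'-s)}.
\end{equation}
We know that $|0<w<s'|\leq Cs'$, which settles the case $s'\geq2s$. Otherwise, take a maximal $s/6$-separated set $\{x_i\}$ in $\{s<w<s'\}$. The balls $B_{s/12}(x_i)$ are disjoint and lie in $\{0<w<3s\}$, so there are at most $Cs^{1-n}$ of them. By \eqref{scales}, Lemma \ref{lem slab} applies to $V(x)=s^{-3}v(x_i+sx/6)$ with
\[
L\leq C,\qquad\lambda\geq\frac1C,\qquad a=\frac{h^{-1}(s)}{s^3},\qquad\delta=\frac{h^{-1}(s')-h^{-1}(s)}{s^3}\leq C\,\frac{s'-s}s.
\]
Each ball $B_{s/6}(x_i)$ thus contributes at most $Cs^n\sqrt{(s'-s)/s}$, and \eqref{shell} follows.

\medskip\noindent\textit{Step 3.} We conclude.

Let $w(x)\leq r\leq r_0$, with $r_0$ small. In $B_{2r}(x)$ we have $w\leq3r$, $v\leq Cr^3$ and $\Delta v\leq Cr$. Since $g$ and $w$ are Lipschitz, \eqref{shell} gives $[\Delta v]_{C^{1/2}(B_{2r}(x))}\leq Cr^{1/2}$. Schauder estimates yield
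\begin{equation}\label{schauder}
\sup_{B_r(x)}|D^2v|+r^{1/2}[D^2v]_{C^{1/2}(B_r(x))}\leq Cr\qquad\text{whenever }w(x)\leq r\leq r_0.
\end{equation}
So $v$ is $C^{2,1/2}$ near $D$, and $|D^2v|\leq Cw$ there. The cubic bounds follow from this, \eqref{scales}, \eqref{nondeg} and $w\leq\dist(\cdot,D)$.
\end{proof}

\subsection{Smoothness of the free boundary}
We assume $(G_2)$ from now on. For $x_0\in FB$, the rescalings
\[
v_r(x)=r^{-3}v(x_0+rx),\qquad w_r(x)=r^{-1}w(x_0+rx)
\]
satisfy \eqref{strip}, \eqref{scales} and \eqref{schauder} with the same constants. In particular, the $v_r$ have subsequential limits in $C^2_{loc}(\R^n)$ as $r\to0$, which we call blow-ups. In the sense of distributions,
\[
\dv(v_n\nabla v_e-v_e\nabla v_n)=\partial_e(v_n\Delta v)-\partial_n(v_e\Delta v)=\partial_e\partial_nF(v)-\partial_n\partial_eF(v)=0,
\]
where $v_e=e\cdot\nabla v$. Therefore
\begin{equation}\label{quot}
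\dv\big(v_n^2\,\nabla(v_e/v_n)\big)=0\qquad\text{in }\{v_n>0\}.
\end{equation}

We define $\Reg$ as the set of $x_0\in FB$ for which there are a unit vector $e$ and $c>0$ such that $v_e\geq cw^2$ near $x_0$. This set is relatively open.

Allen, Kriventsov and Shahgholian \cite{AKS} proved that flat free boundaries are smooth under structural conditions on $f$, including $\sup tf/F<2$. We do not have these conditions under $(G_2)$, so we argue directly. The iteration in the next proof is modeled on De Silva and Savin's proof of the boundary Harnack principle \cite{DS1}.

\begin{proposition}\label{prop cone}
Suppose that a blow-up $v_0$ at $x_0\in FB$ satisfies $\partial_ev_0\geq0$ in a fixed neighborhood of the origin, for all $e$ in a non-empty open subset of $\R^n$. Then $x_0\in\Reg$.
\end{proposition}

\begin{proof}
After a rotation and a dilation, $\partial_nv_0\geq2\eta|\nabla v_0|$ in $B_4$ for some $\eta\in(0,1)$. Constants in this proof may depend on $\eta$. Let $v_{r_j}\to v_0$, and write $V=v_{r_j}$ and $W=w_{r_j}$ with $j$ large. Set
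\[
\mathcal E=\overline{B_\eta(e_n)},\qquad z=\eta|\nabla V|-V_n=\max_{e\in\mathcal E}(-V_e).
\]
Since $f$ is non-decreasing, the negative part of any difference quotient of $V$ is subharmonic. Hence so is each $(V_e)_-$, and so is $z_+$.

\medskip\noindent\textit{Step 1.} We show that there are $\e_0,c_0>0$ with the following property: if $x\in B_2$, $W(x)=\rho>0$ and $z\leq\e_0\rho^2$ in $B_\rho(x)$, then $V_n(x)\geq c_0\rho^2$.

By scaling we may take $\rho=1$. Since $\Delta V(x)\geq1/C$, there is $e\in\mathcal E$ with $|\nabla V_e(x)|\geq1/C$. We move a distance $\ell<1$ from $x$ in the direction $-\nabla V_e(x)$. By \eqref{schauder},
\[
-\e_0\leq V_e(x)-\ell/C+C\ell^{3/2}.
\]
Fixing first $\ell$ and then $\e_0$ small, we get $|\nabla V(x)|\geq1/C$. Thus $V_n(x)\geq\eta|\nabla V(x)|-\e_0\geq c_0$, after decreasing $\e_0$ if necessary.

\medskip\noindent\textit{Step 2.} Fix $y\in B_1$, and let $R_k=2^{-k}$ and $\rho_k=\delta R_k$. We show that, for suitable small $\e,\beta,\delta>0$ and large $j$, all independent of $y$, the following hold for every $k\geq0$:
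\begin{align}
z&\leq-\tfrac14c_0\beta^kW^2&&\text{in }B_{R_k}(y)\cap\{W\geq\rho_k\},\label{ak}\\
z&\leq\e\beta^k\rho_k^2&&\text{in }B_{R_k}(y).\label{bk}
\end{align}
The constants $C$ below do not depend on $\e,\beta,\delta,k$.

As $j\to\infty$, we have $z\leq-V_n/2+o(1)\leq o(1)$ uniformly in $B_4$. For large $j$ this gives \eqref{bk} for $k=0$ and, by Step 1, also \eqref{ak} for $k=0$.

Assume that both hold for some $k$. Write $\rho=\rho_k$ and
\[
\mathcal U=B_{3R_k/4}(y)\cap\{\rho/4<W<2\rho\}.
\]
If $\delta\leq1/8$ and $16\e\leq\e_0$, then Step 1 applies at every point of $\mathcal U$. By \eqref{scales}, $V_n\asymp\rho^2$ and $W_n\geq1/C$ in $\mathcal U$.

To prove \eqref{ak} for $k+1$, it suffices to consider $x\in B_{R_{k+1}}(y)$ with $\rho/2\leq W(x)<\rho$. If $\delta$ is small, then moving from $x$ in the direction $e_n$ we reach, within distance $C\rho$, a point $x'$ with $W(x')=\rho$. The $\rho/4$-neighborhood of the segment $[x,x']$ lies in $\mathcal U$.

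Let $e\in\mathcal E$ and $Q=V_e/V_n$. By \eqref{bk}, $Q\geq-C\e\beta^k$ in $\mathcal U$. By \eqref{ak}, $Q(x')\geq\beta^k/C$. Equation \eqref{quot} is uniformly elliptic in $\mathcal U$. Moser's Harnack inequality, applied to $Q+C\e\beta^k$ on a chain of at most $C$ balls, gives
\[
Q(x)\geq(1/C-C\e)\beta^k.
\]
We fix $\e$ and $\beta$ so small that this implies $V_e(x)\geq\frac14c_0\beta^{k+1}W(x)^2$. Since $e\in\mathcal E$ is arbitrary, \eqref{ak} holds for $k+1$.

Next, in $B_{R_k}(y)$ the subharmonic function $z_+$ vanishes outside $\{0<W<\rho\}$. By \eqref{strip}, this set occupies at most a fraction $C\delta$ of the ball. The mean value inequality gives $z\leq C\delta\e\beta^k\rho_k^2$ in $B_{R_{k+1}}(y)$. This is \eqref{bk} for $k+1$, provided that $4C\delta\leq\beta$.

\medskip\noindent\textit{Step 3.} Letting $k\to\infty$ in \eqref{bk}, we get $z(y)\leq0$ for every $y\in B_1$. By Step 1, $V_n\geq c_0W^2$ in $B_{1/2}$. Hence $x_0\in\Reg$.
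\end{proof}

For higher regularity we follow the scheme of \cite{AKS}: the equation for quotients of derivatives, a hodograph transform, and weighted $W^{1,p}$ estimates. We take the last ingredient from Dong and Phan \cite[Corollary 2.10]{DP}, which, combined with Caccioppoli's inequality, gives the following statement. Here points of the half-space are written $(x',s)$ with $s>0$, and norms are taken with respect to $s^4\,dx'ds$.

\smallskip
\emph{Let $A$ be a bounded, measurable, uniformly elliptic matrix with a modulus of continuity in $x'$ that is independent of $s$. Let $2<p<\infty$, $G\in L^p(B_{4r}^+)$ and $Z\in W^{1,2}(B_{4r}^+)$. Assume that
\[
\int_{B_{4r}^+}s^4(A\nabla Z+G)\cdot\nabla\zeta\,dx'ds=0\quad\text{for all }\zeta\in C_c^\infty(B_{4r}).
\]
Then
\begin{equation}\label{DP}
\|Z\|_{W^{1,p}(B_r^+)}\leq C\big(\|Z\|_{L^2(B_{4r}^+)}+\|G\|_{L^p(B_{4r}^+)}\big),
\end{equation}
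where $C$ depends only on $n,p,r$, the ellipticity bounds and the modulus of continuity.}

\begin{proposition}\label{prop smooth}
Near each point of $\Reg$, the set $D$ is the subgraph of a $C^\infty$ function.
\end{proposition}

\begin{proof}
We may assume that the point is the origin and that $v_n\geq cw^2$ near it. Let $\tilde w=H(v)$. By \eqref{hH} and \eqref{scales}, in $\{v>0\}$ near the origin we have
\[
\tilde w\asymp w,\qquad|\nabla\tilde w|\leq C,\qquad\tilde w_n\geq1/C.
\]
Thus $v$ is monotone in a cone of directions around $e_n$, and locally $D=\{x_n\leq\gamma(x')\}$ with $\gamma$ Lipschitz. The map $x\mapsto(x',\tilde w(x))$ is bi-Lipschitz from a neighborhood of the origin in $\{x_n\geq\gamma(x')\}$ onto a neighborhood of the origin in $\{s\geq0\}$. We write its inverse as $(x',\varphi(x',s))$, so that $\gamma=\varphi(\cdot,0)$.

\medskip\noindent\textit{Step 1.} We show that $\nu=\nabla v/|\nabla v|$ extends continuously to $FB$.

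The quotient $Q=v_i/v_n$ is bounded, and $v_n^2\asymp\tilde w^4$. In the variables $(x',s)$, equation \eqref{quot} becomes $\dv(s^4A\nabla Q)=0$ in $\{s>0\}$, with $A$ bounded, measurable and uniformly elliptic.

Let $\hat Q(x',y)=Q(x',|y|)$ for $y\in\R^5$. Let $\hat A$ act as $A$ on the directions $(x',y/|y|)$, and as the identity on their orthogonal complement. Averaging test functions over the spheres $|y|=s$ shows that $\dv(\hat A\nabla\hat Q)=0$ away from $\{y=0\}$. This set has zero capacity in $\R^{n+4}$, so it is removable for bounded solutions. By the De Giorgi--Nash theorem, $\hat Q$ is H\"older continuous, which proves the claim.

\medskip\noindent\textit{Step 2.} We show that $\nabla\varphi$ is continuous up to $\{s=0\}$.

By Step 1, it suffices to prove that $|\nabla\tilde w(x_j)|\to1$ whenever $v(x_j)>0$ and $x_j\to\bar x\in FB$. Write $x_j=y_j+r_je_n$ with $y_j\in FB$, so that $r_j\asymp w(x_j)$. Along a subsequence, the functions $V_j=r_j^{-3}v(y_j+r_j\,\cdot)$ converge in $C^2_{loc}$. By Step 1, the gradient of the limit is everywhere parallel to $\nu(\bar x)$, so the limit depends on one variable only. Hence
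\[
D^2V_j\nabla V_j-\Delta V_j\nabla V_j\to0\quad\text{locally uniformly}.
\]
Integrating \eqref{gradP} from $y_j$ to $x_j$ gives $P(x_j)=o(r_j^4)$, whereas $F(v(x_j))\asymp r_j^4$. Since $|\nabla\tilde w|^2=1+P/(2F(v))$, the claim follows.

\medskip\noindent\textit{Step 3.} We differentiate in the tangential directions.

Let $m(s)=2F(H^{-1}(s))\asymp s^4$. The equation for $v$ reads $2m(\tilde w)\Delta\tilde w=m'(\tilde w)(1-|\nabla\tilde w|^2)$. The function $L(p)=(1+|p|^2)/p_n$ is smooth, with $D^2L>0$, on $\{p_n>0\}$, and $\nabla\varphi$ takes values in a compact convex subset of this half-space. The chain rule gives
\[
DL(\nabla\varphi)=(-2\nabla_{x'}\tilde w,\ 1-|\nabla\tilde w|^2),\qquad\dv_{(x',s)}DL(\nabla\varphi)=-2\Delta\tilde w.
\]
Therefore
\begin{equation}\label{hodo}
\dv\big(m(s)DL(\nabla\varphi)\big)=0.
\end{equation}
Since $m(0)=0$ and $DL(\nabla\varphi)$ is bounded, \eqref{hodo} holds weakly also for test functions that do not vanish on $\{s=0\}$.

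Let $\partial^k$ denote any derivative of order $k$ in $x'$. We claim that, for each $k$, there is a half-ball on which $\nabla\partial^k\varphi\in L^p(s^4dx'ds)$ for all $p<\infty$.

For $k=1$, let $Z$ be a tangential difference quotient of $\varphi$. These quotients are uniformly bounded. By \eqref{hodo}, estimate \eqref{DP} applies to $Z$ with $G=0$ and with $A$ equal to $s^{-4}m(s)$ times the average of $D^2L$ over the segment joining $\nabla\varphi$ to its translate. By Step 2 these matrices have a common modulus of continuity in $x'$, and the claim follows.

Suppose that the claim holds up to order $k\geq1$. Apply $\partial^k$ and then a tangential difference quotient to \eqref{hodo}. The difference quotient $Z$ of $\partial^k\varphi$ is uniformly bounded in $L^2$, and it solves an equation of the same form with $A=s^{-4}m(s)D^2L(\nabla\varphi)$. The field $G$ is a finite sum of products, with bounded coefficients, of translates of $\nabla\partial^i\varphi$ with $i\leq k$ and of difference quotients of $\nabla\partial^i\varphi$ with $i\leq k-1$. On a smaller half-ball, $G$ is thus uniformly bounded in every $L^p$, and \eqref{DP} gives the claim for $k+1$.

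By H\"older's inequality, the claim also holds without the weight. Morrey's embedding then shows that $\partial^k\varphi$ is continuous up to $\{s=0\}$, so $\gamma$ is $C^k$ near the origin. The same argument applies at every nearby point of $FB$. Hence $\gamma\in C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm smooth}]
Smoothness near $\Reg$ is Proposition \ref{prop smooth}. At $\HH$-a.e. point of $\partial^*D$, the proof of Theorem \ref{thm semi} gives $w_r\to(x\cdot e)_+$ along a sequence. We have $v_r=U_r(w_r)$, where the functions $U_r(s)=r^{-3}h^{-1}(rs)$ are increasing and locally equi-Lipschitz. Some blow-up is therefore a non-decreasing function of $x\cdot e$. By Proposition \ref{prop cone}, the point lies in $\Reg$.

\medskip\noindent\textit{Proof of (i).} By Theorem \ref{thm growth}, every blow-up $v_0$ solves the Alt--Phillips equation $\Delta v_0=f_0(v_0)$ in $\R^n$, with $f_0(t)=(6\lambda^2\PP^2t)^{1/3}$. Moreover, $v_0^{1/3}$ is Lipschitz and $|D^2v_0|\leq Cv_0^{1/3}$. We recall why $v_0$ is convex, following \cite{AP}.

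Fix a unit vector $e$, and suppose that the finite number $\ell=\sup_{\{v_0>0\}}(-\partial_{ee}v_0/\Delta v_0)$ is positive. Take a maximizing sequence $x_j$, and let $\rho_j=v_0(x_j)^{1/3}$. The functions $\rho_j^{-3}v_0(x_j+\rho_j\,\cdot)$ lie between $1/2$ and $2$ on a fixed ball. A subsequence converges smoothly there to a solution $V$ of the same equation. The function $Z=V_{ee}+\ell\Delta V$ satisfies $Z\geq0=Z(0)$ and
\[
\Delta Z-f_0'(V)Z=f_0''(V)\big(V_e^2+\ell|\nabla V|^2\big)\leq0.
\]
By the strong maximum principle $Z\equiv0$. Since $f_0''<0$, this forces $\nabla V\equiv0$, contradicting $\Delta V>0$. Thus $v_0$ is convex.

Suppose now that $D$ has positive upper density at $x_0\in FB$. Along a sequence of radii realizing this density, we obtain a blow-up $v_0$ whose zero set has positive measure. Being convex, this set contains a ball $B_{2\rho}(y)$. For $x\in B_\rho$ and $e\in B_\rho(-y)$, convexity gives
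\[
0=v_0(x-e)\geq v_0(x)-e\cdot\nabla v_0(x).
\]
So $\partial_ev_0\geq0$ in $B_\rho$, and $x_0\in\Reg$ by Proposition \ref{prop cone}.

\medskip\noindent\textit{Proof of (ii).} By (i), $FB=\Reg$. By compactness, $|\nabla v|\asymp w^2$ near $D$. Thus $\mu'(t)=\int_{\{v=t\}}|\nabla v|^{-1}d\HH$ for small $t>0$. Since $|D^2v|\leq Cw$, the divergence theorem gives, for small $0<a<b$,
\[
|\mu'(b)-\mu'(a)|=\Big|\int_{\{a<v<b\}}\dv\frac{\nabla v}{|\nabla v|^2}\Big|\leq\frac Ca\big(\mu(b)-\mu(a)\big).
\]
Choosing $b\in(a,2a)$ with $\mu'(b)\leq\mu(2a)/a$, we find $\mu'(a)\leq Ca^{-2/3}$. The same inequality then shows that $\mu'$ is locally Lipschitz, with $|\mu''(t)|\leq Ct^{-5/3}$ a.e.

As $g\in C^{1,1}$, the derivatives of $f$ obey the same two bounds. Hence $|\nabla\Delta v|\leq C$ and $|D^2\Delta v|\leq C/w$ in $\{v>0\}$ near $D$. Schauder estimates in $B_{w(x)/2}(x)$ give $|D^3v(x)|\leq C$ there. Since $D^2v$ is continuous and vanishes on $D$, it is Lipschitz in a neighborhood of $D$.

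Finally, $v$ vanishes on one side of the smooth hypersurface $FB$. If $v$ were $C^3$ near $x_0\in FB$, we would have $v(x)=o(|x-x_0|^3)$, contrary to Theorem \ref{thm reg}.
\end{proof}

\end{document}
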